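# HENSELIAN FUNCTIONS AND QUANTIFIER ELIMINATION IN RIGID ANALYTIC GEOMETRY

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Let $R$ be the valuation ring of a complete, algebraically closed non-archimedean field. GARDENER and SCHOUTENS asserted that every rigid subanalytic set can be described without quantifiers by strictly convergent power series and the division function **D**. CLUCKERS and LIPSHITZ showed that this is false, and that it becomes true once all henselian functions are added. We determine what has to be added, in each dimension and in any characteristic.

Let $\mathcal F$ be a family of subanalytic functions, at most countably many of them discontinuous, and let $n\ge 2$. We prove that adding $\mathcal F$ eliminates quantifiers for subsets of $R^n$, if and only if, every henselian function of $n-2$ variables is a composite of power series, **D** and members of $\mathcal F$. Sufficiency rests on a Descent Theorem for analytic functions, necessity on a construction of ruled hypersurfaces.

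The number $n-2$ is optimal. For $n\ge3$, elimination in $R^n$ still fails after adding all subanalytic functions of $n-3$ variables, all subanalytic subsets of $R^{n-1}$, countably many further subanalytic sets and finitely many further subanalytic functions. In particular, no finite list of definable symbols repairs the original statement, even in $R^3$.

## 1. DESCENT OF ANALYTIC FUNCTIONS

**1.1. Analytic Fields.** Throughout, $K$ is algebraically closed and complete for a non-trivial non-archimedean norm, with valuation ring $R$, maximal ideal $\wp$ and residue field $k$. Fix $0\ne\pi\in\wp$. The letter $q$ always denotes a power of the characteristic exponent of $K$, so that $q=1$ in characteristic zero. A *series* is an element of a Tate algebra $K\langle W\rangle$. It is *integral* if it lies in $R\langle W\rangle$.

We will prove the main theorem **(2.8)** by comparing the fields generated by non-standard points. Let $K^*$ be a sufficiently saturated elementary extension of the valued field $K$ equipped with all functions given by series. We write $\Sigma^*$ for the extension of a definable set $\Sigma$. Subfields $F\subset K^*$ always contain $K$, and $F^\circ=F\cap R^*$. For $c\in K^*$ put
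$$\|c\|=\inf\{\,|\lambda| : \lambda\in K,\ |c|\le|\lambda|\,\}\in[0,\infty].$$
Call $c$ *infinitesimal* if $\|c\|=0$ and *bounded* if $\|c\|<\infty$. A field is *bounded* if all its elements are. In that case $\|\cdot\|$ is a norm defining its valuation topology.

The ring $V=\{\|c\|\le1\}$ is a valuation ring containing $R^*$. A bar denotes residues with respect to $V$. The image of $F^\circ$ in the residue field $\bar F$ is the ring of a valuation $v$, which is trivial on $k$ and which we write additively. Unless stated otherwise, limits refer to $\|\cdot\|$, while the words *valued* and *henselian* refer to $|\cdot|$.

A subfield $F$ is *analytic* if $f(w)\in F$ for each series $f$ and each tuple $w$ in $F^\circ$. An *isomorphism of analytic fields* is a $K$-isomorphism of valued fields commuting with all series. For any subfield $M$, let $M^{\rm an}$ be the ring of all values $f(w)$, with $w$ in $M^\circ$.

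**1.2. Lemma.**

(i) *An analytic field $F$ is henselian with respect to $V$. Hence $F$ is henselian, if and only if, $(\bar F,v)$ is.*

(ii) *Each element of $M^{\rm an}$ is a limit of elements of $M$. If $M^{\rm an}$ has no non-zero infinitesimal, then it is an analytic field containing $M$, with residue field $\bar M$.*

(iii) *If neither $M^{\rm an}$ nor $M'^{\rm an}$ has a non-zero infinitesimal, then each $K$-isomorphism of valued fields $M\to M'$ extends to an isomorphism of analytic fields $M^{\rm an}\to M'^{\rm an}$.*

(iv) *The perfect hull of an analytic field is analytic, and isomorphisms extend to it. If $M$ is perfect, so is $M^{\rm an}$.*

*Proof.* For (i), it suffices to find in $F\cap V$ a root of $1+T+\sum_{i\ge2}c_iT^i$, when the $c_i\in F$ satisfy $\|c_i\|<1$. Write $c_i=\lambda c_i'$ with $\lambda\in\wp$ and $c_i'\in F^\circ$. The polynomial $1+T+\lambda\sum Z_iT^i$ has a root which is a power series in $\lambda Z$ with integer coefficients, and we evaluate it at $c'$. The second assertion is the usual criterion for a composite valuation [**EP**, §4.1].

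For (ii), truncation shows that, given $\lambda\in K^\times$, each $e\in M^{\rm an}$ has the form $e_0+\lambda f(w)$, with $e_0\in M$ and $f$ integral. If $|e|\le1$, take $\lambda=1$. Then $e$ is itself the value of an integral series at a tuple in $M^\circ$, so it can be substituted in any series. If $\|e\|>0$, take $\lambda$ small. Then $e=e_0(1+\pi w_0f(w))$ with $w_0\in M^\circ$ and $1/e_0$ bounded, so $1/e\in M^{\rm an}$.

Assertion (iii) follows by continuity. Assertion (iv) follows from $f(w)^q=f^{(q)}(w^q)$, where $f^{(q)}$ is obtained by raising the coefficients to the power $q$. ∎

Call a tuple $x$ in $R^*$ *independent* if its residues are algebraically independent over $k$. Then $\|\cdot\|$ is the Gauss norm on $K(x)$. For the rest of this section fix such a tuple, of length $r$. Let $L$ be the algebraic closure of $K(x)$ in $K^*$, and put $\Omega=L^{\rm an}$.

**1.3. Lemma.** *$\Omega$ is a bounded, algebraically closed analytic field.*

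*Proof.* Let $w$ be a tuple in $L^\circ$ beginning with $x$, and let $A_i$ be the affinoid integral domain of all values $f(w_1,\dots,w_i)$. For $i\ge r$, the element $w_{i+1}$ is algebraic over $A_i$, so $A_{i+1}$ is a proper quotient of the domain $A_i\langle T\rangle$. Hence the last ring $A$ in this chain has dimension at most $r$.

The infinitesimals form a prime ideal $\mathfrak p$ of $A$. Choose a Noether normalization $K\langle Z_1,\dots,Z_d\rangle\subset A/\mathfrak p$. The $x_i$ are power-bounded, hence integral over $R\langle Z\rangle$ [**BGR**, 6.3.4]. So their residues are algebraic over $k(\bar Z)$, and $d\ge r$. This forces $\mathfrak p=0$.

By **(1.2)**, $\Omega$ is a perfect henselian analytic field. Its subfield $L$ is dense and algebraically closed, so $\Omega$ is algebraically closed by KRASNER's Lemma. ∎

Let $\Lambda$ be the completion of $\Omega$. Both $\|\cdot\|$ and $|\cdot|$ extend to it by continuity. A hat on a subfield denotes its closure in $\Lambda$.

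**1.4. Lemma.** *Let $K(x)\subset M\subset N$ be finite extensions inside $L$. Each finite subset of $N^\circ$ lies in a finitely generated $R$-algebra $B\subset N^\circ$ with the following property. There are a finitely generated $R$-algebra $A\subset B\cap M$, an element $d\in A$ with $\|d\|=1$, and a root $\mu\in R$ of $\pi$, such that*
$$d\,(B\cap\mu V)\subset\mu B,\tag{1}$$
$$B\cap(M+\mu V)\subset A+\mu V.\tag{2}$$

*Proof. Step 1.* Let $S\subset R[x]$ consist of the polynomials of Gauss norm one, so that $V\cap K(x)=S^{-1}R[x]$. The Gauss norm on $K(x)$ has divisible value group, and it is defectless by the GRAUERT-REMMERT Stability Theorem [**BGR**, 5.3.2]. Hence the integral closure of $S^{-1}R[x]$ in $N$ is a finite module. The ring $V\cap N$ arises from it by inverting one element, so it is a finitely generated $S^{-1}R[x]$-algebra.

If $c\in N$ and $\|c\|=1$, some power of $|c|$ equals $|s'/s|$ with $s,s'\in S$, and then $sc\in N^\circ$. So the generators can be taken in $N^\circ$. The same holds for $M$. We obtain a tuple $w\supset x$ in $M^\circ$ and a tuple $u$ in $N^\circ$ containing the given set, such that $A=R[w]$ and $B=R[w,u]$ satisfy
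$$S^{-1}A=V\cap M,\qquad S^{-1}B=V\cap N.$$
These equalities persist when $w$ is enlarged.

*Step 2.* Put $\bar A=k[\bar w]$ and $\bar B=k[\bar w,\bar u]$, and let $O$ be the valuation ring of $v$ in $\bar M$. The $O$-algebra $O[\bar u]$ is flat and finitely generated, hence finitely presented [**RG**, I.3.4.7]. It is faithfully flat, since it lies in a valuation ring dominating $O$.

Now $O$ is the union of the rings $\bar A$ as $w$ grows. By [**EGA**, 8.10.5 and 11.2.6], for $w$ large, $O[\bar u]$ is the base change of a faithfully flat $\bar A$-algebra generated by $\bar u$. That algebra embeds in its base change, by flatness, so it is $\bar B$. Since $\bar M$ is the fraction field of $\bar A$, faithful flatness gives
$$\bar B\cap\bar M=\bar A.\tag{3}$$

*Step 3.* Take $0\ne\mu_0\in\wp$ dividing $\operatorname{char}k$ in $R$. The map $R/\mu_0\to k$ has a ring section. Indeed, lift a transcendence basis, together with its $p$-power roots if $\operatorname{char}k=p>0$, and extend by HENSEL's Lemma.

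This section gives a homomorphism $k[W,U]\to V/\mu_0V$ sending $(W,U)$ to $(w,u)$. The ideal of relations of $(\bar w,\bar u)$ is finitely generated, so it is killed modulo a root $\mu$ of $\pi$ with $|\mu|$ close to one. We get a homomorphism $\bar B\to V/\mu V$ lifting the residue map. It extends to $\bar N$ and induces
$$\Phi\colon\bar N\otimes_kR/\mu\to V/\mu V.$$
Lifts of $k$-linearly independent residues are orthonormal over $K$, so $\Phi$ is injective. It maps the tensor products of $\bar A$, $\bar B$ and $\bar M$ with $R/\mu$ onto the images of $A$, $B$ and $V\cap M$. For the last of these, note that $\bar M\otimes R/\mu$ is local, so that the elements of $S$ become units in it. Thus (3) implies (2).

Moreover, $B/(B\cap\mu V)\cong\bar B\otimes R/\mu$ is finitely presented over $R$. So the ideal $B\cap\mu V$ is finitely generated. It lies in $\mu S^{-1}B$, and (1) follows for some $d\in S$. ∎

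**1.5. Descent Theorem.** *Let $F$ be a perfect analytic field containing $x$. If $y\in\Omega$ is a limit of elements of $F$, then $y\in(F\cap L)^{\rm an}$.*

*Proof.* After scaling, $y=f(u)$ with $f$ integral and $u$ in $N^\circ$, for some finite extension $N$ of $K(x)$. So $y\in\hat N$ is algebraic over $\widehat{K(x)}$. By (iv) of **(1.2)**, we may replace $y$ by some $y^q$ and assume that it is separable.

By KRASNER's Lemma, $\widehat{K(x)}(y)=\widehat{K(x)}(\theta)$ for some $\theta\in L$ separable over $K(x)$. Then $\theta$ is a limit of elements of $F$ and a simple root of a polynomial over $F$. By (i) of **(1.2)**, $\theta\in F$. Hence $M=K(x,\theta)$ lies in $F\cap L$, and $y\in\hat M$.

Enlarge $N$ so that it contains $M$, and apply **(1.4)** to $u$. Let $B'\subset\Omega$ consist of the values of integral series at the generators of $B$. Then $B'=B+\mu B'$ and $y\in B'\cap\hat M$. Write $y=b+\mu y'$ accordingly. By (2) of **(1.4)**, $b-a_0\in B\cap\mu V$ for some $a_0\in A$. By (1) of **(1.4)**,
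$$y=a_0+(\mu/d)\,y_1\qquad\text{with }y_1\in B'\cap\hat M.$$
Repeating this gives $y=\sum_ja_j(\mu/d)^j$ with $a_j\in A$. This is the value of an integral series at the generators of $A$ and the element $\sqrt\mu/d\in M^\circ$. ∎

**1.6. Germs.** Let $\gamma\in\Lambda^m$. A *ball around* $\gamma$ is given by $t\in\Omega^m$ and $\lambda\in K^\times$ with $\|\gamma_i-t_i\|<|\lambda|$. Its coordinates are $\xi=(T-t)/\lambda$, and its points are the $b\in(K^*)^m$ with $\xi(b)\in(R^*)^m$. A point lying in all these balls is *near* $\gamma$. Such points exist by saturation.

Let $\mathcal O_\gamma$ consist of the germs at $\gamma$ of analytic functions on $\Lambda^m$ of the form $f(w,\xi)$, with $f$ a series and $w$ in $\Omega^\circ$. Passing to a smaller ball is a substitution $\xi=\xi_0+\lambda'\xi'$ with $\xi_0$ in $\Omega^\circ$. So $\mathcal O_\gamma$ is a ring, and it is unaffected by affine changes of coordinates over $\Omega$. By shrinking the ball, we can write each $e\in\mathcal O_\gamma$, for any given $\lambda\in K^\times$, as
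$$e=e_0+\lambda f(w,\xi),\qquad e_0\in\Omega,\quad f\text{ integral}.\tag{1}$$
As in **(1.2)**, it follows that $e$ is a unit if $e(\gamma)\ne0$, and that germs with $|e(\gamma)|\le1$ can be substituted in any series.

If $b$ is near $\gamma$ and $e=f(w,\xi)$, put $e(b)=f(w,\xi(b))$. This is well defined. Indeed, suppose that $f=\sum f_\nu(W)\Xi^\nu$ gives the zero germ. Then all $f_\nu(w)$ vanish, and $f$ lies in the ideal generated by finitely many $f_\nu$, as ideals of a Tate algebra are closed. By (1), $e(b)$ is infinitesimal if $e(\gamma)=0$, and $|e(b)|=|e(\gamma)|$ otherwise. Let $E_b$ be the fraction field of the ring of values $e(b)$.

**1.7. Lemma.** *Suppose that $\mathcal O_\gamma$ is a discrete valuation ring with uniformizer $\ell$, and let $b,b'$ be near $\gamma$. Then $E_b$ is a henselian analytic field, whose bounded elements are the values $e(b)$. If $\ell(b)=0$, then $E_b$ is bounded. If $\ell(b)$ and $\ell(b')$ are non-zero, then $e(b)\mapsto e(b')$ defines an isomorphism of analytic fields.*

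*Proof.* Each non-zero element of $E_b$ is $\ell(b)^ie(b)$ with $e$ a unit, where $i=0$ if $\ell(b)=0$. It is bounded when $i\ge0$. It lies in $R^*$ when $i>0$, or when $i=0$ and $|e(\gamma)|\le1$. Both conditions are also necessary. With **(1.6)**, this gives all assertions except henselianity. That follows from **(1.2)**, since $\bar E_b=\bar\Omega$ is algebraically closed. ∎

The lemma applies in particular to $\gamma=0\in\Lambda$ and $\ell=T$. In that case the near points are the infinitesimals, and the residue field of $\mathcal O_\gamma$ is $\Omega$.

## 2. QUANTIFIER ELIMINATION

**2.1. Definition.** A subset of $R^n$ is *subanalytic* if it is a projection of a finite Boolean combination of sets $\{|f|\le|g|\}\subset R^{n+N}$, with $f$ and $g$ series. A function $R^n\to R$ is subanalytic if its graph is. The *dimension* of a subanalytic set is the largest $d$ for which some coordinate projection of it to $R^d$ has non-empty interior. We regard affinoid varieties as closed analytic subsets of some $R^N$. For them this is the usual dimension.

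*2.1.1. Expansions.* Put $\mathbf D(a,b)=a/b$ if $|a|\le|b|\ne0$, and $\mathbf D(a,b)=0$ otherwise. The language $\mathcal L^{\mathbf D}_{\rm an}$ has symbols for the integral series, for **D**, and for the relation $|a|\le|b|$.

Let $\mathcal F$ be a family of subanalytic functions, in any numbers of variables. An *$\mathcal F$-function* is a composite of integral series, **D** and members of $\mathcal F$. A set is *$\mathcal F$-semianalytic* if it is a finite Boolean combination of sets $\{|\tau|\le|\tau'|\}$, with $\tau,\tau'$ $\mathcal F$-functions. For empty $\mathcal F$ one says **D**-*semianalytic*. Predicates are covered by this definition through their characteristic functions. Conversely, the characteristic function of an $\mathcal F$-semianalytic set is an $\mathcal F$-function, because $\mathbf D(a,a)$ detects $a\neq0$, and $|a|\le|b|$ is equivalent to $a=b\,\mathbf D(a,b)$.

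We call $\mathcal F$ *admissible* if at most countably many of its members are discontinuous.

*2.1.2. Henselian Functions.* Let $P\in R[X_1,\dots,X_r,T]$. For $a\in R^r$ with
$$|P(a,0)|<1=\Big|\frac{\partial P}{\partial T}(a,0)\Big|,$$
let $h_P(a)$ be the unique root of $P(a,T)$ in $\wp$. For all other $a$ put $h_P(a)=0$. We call $h_P$ a *henselian function of $r$ variables*. It is continuous and subanalytic.

*2.1.3. Earlier Work.* Over $\mathbb Z_p$, DENEF and VAN DEN DRIES [**DvdD**] eliminated quantifiers by means of **D** and countably many predicates. The main theorem of GARDENER and SCHOUTENS [**GS**, Theorem 2.7] states that over $R$ all subanalytic sets are **D**-semianalytic. Its proof uses a flattening theorem to which LIPSHITZ and ROBINSON [**LR 4**] found a counterexample. Valid flattening theorems are due to DUCROS [**Duc**], who allows quasi-étale base change, and to FERREIRA-FILORAMO [**Fer**], who treats maps without boundary locally. CLUCKERS and LIPSHITZ [**CL 2**, Theorem 4.3] showed that the elimination statement itself is false.

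Elimination does hold in the larger languages of [**Lip**] and [**LR 3**]. The closest earlier result to ours, and our starting point, is the following.

**2.2. Theorem (Cluckers-Lipshitz).**

(i) *$R$ has Quantifier Elimination in the expansion of $\mathcal L^{\mathbf D}_{\rm an}$ by all henselian functions. In particular, every definable set is subanalytic.*

(ii) *If $F$ is an algebraically closed analytic field, then the $\mathcal L^{\mathbf D}_{\rm an}$-theory of $F^\circ$ is model complete.*

Part (i) is [**CL 2**, Theorem 4.2]. For (ii), by [**CL 2**, Section 3] the field $F$ acquires a separated analytic structure upon adding existentially definable functions, and it then has Quantifier Elimination by [**CL 1**, Theorem 4.5.15].

We write acl and dcl for model-theoretic algebraic and definable closure in $K^*$.

**2.3. Theorem (Dimension).** *The operator* acl *has the exchange property. If* rk *denotes its rank function, then $\dim\Sigma=\max\{\operatorname{rk}a: a\in\Sigma^*\}$ for each non-empty subanalytic set $\Sigma$.*

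This follows from the $C$-minimality proved in [**LR 2**], by [**Joh**] and [**HM**, §6]. See also [**Mar**].

**2.4. Corollary.** *Isomorphisms of henselian analytic fields are elementary. If $F$ is such a field, then $\operatorname{acl}F=F^{\rm alg}$ is an elementary substructure of $K^*$, and $\operatorname{dcl}F$ is the perfect hull of $F$.*

*Proof.* The first assertion follows from (i) of **(2.2)**.

Let $b$ be a tuple in $(F^{\rm alg})^\circ$. Its entries satisfy monic equations with coefficients $c$ in $F^\circ$. Dividing a series $f$ by the generic monic polynomials of the same degrees, we get $f(b)=\sum_\nu f_\nu(c)b^\nu$, a finite sum in which the $f_\nu$ are series. So $F^{\rm alg}$ is analytic, and its $F$-automorphisms commute with all series.

By (ii) of **(2.2)**, the theory of $F^{\rm alg}$ has $\forall\exists$-axioms. These hold in $K$, which is existentially closed in $K^*$ and hence in $F^{\rm alg}$. So $F^{\rm alg}$ has the same theory as $K^*$, and it is an elementary substructure. Its $F$-automorphisms are elementary, which gives the last assertion. ∎

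In particular $\operatorname{acl}x=\Omega$ for $x$ independent. As $\bar\Omega$ is algebraic over $k(\bar x)$, induction shows that an independent tuple has rank equal to its length. Hence $\operatorname{trdeg}_k\bar F\le\operatorname{rk}F$ for any subfield $F$.

For a tuple $a$ in $R^*$, the values of the $\mathcal F$-functions at $a$ form the valuation ring of an analytic field $\langle a\rangle_{\mathcal F}$. Two tuples $a,a'$ lie in the same $\mathcal F$-semianalytic sets precisely when $\tau(a)\mapsto\tau(a')$ defines an isomorphism of analytic fields. By compactness, a subanalytic set $\Sigma$ is $\mathcal F$-semianalytic, if and only if, $\Sigma^*$ never separates two such tuples.

**2.5. Lemma.** *If an analytic field $F$ is not henselian, then there are an independent tuple $x$ in $F^\circ$ and a henselian function $h_P$, such that the residue of $h_P(x)$ is not in $\bar F$.*

*Proof.* By **(1.2)**, there is a polynomial $Q$ over the valuation ring of $\bar F$, with $v(Q(0))>0=v(Q'(0))$, which has no root of positive value in $\bar F$. Let $A$ be the $k$-algebra generated by its coefficients. Choose a Noether normalization $k[\bar x]\subset A$, and lift $\bar x$ to an independent tuple $x$ in $F^\circ$.

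Let $O$ be the localization of $k[\bar x]$ at the centre of $v$, and let $O'$ be the image of its henselization in the valuation ring of $\overline{K^*}$. The henselization is a filtered limit of standard étale neighbourhoods [**Ray**, Ch. VIII]. So $O'$ lies in the field generated over $k(\bar x)$ by the residues of the various $h_P(x)$.

Suppose that all these residues lie in $\bar F$. Then $O'[A]\subset\bar F$. This domain is finite over the henselian local ring $O'$. So it is henselian and local, with the centre of $v$ as maximal ideal. It therefore contains a root of $Q$ of positive value, a contradiction. ∎

The next result shows that henselian functions are superfluous when the residue field is large. It accounts for the drop from $n$ to $n-2$ variables.

**2.6. Proposition.** *Let $\sigma\colon F\to F'$ be an isomorphism of analytic fields, and let $x$ be an independent tuple of length $s$ in $F^\circ$. If $\operatorname{rk}F\le s$, or if both $F$ and $F'$ have rank at most $s+1$, then $\sigma$ is elementary.*

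*Proof. Step 1.* We may assume that $F$ is perfect. Extend $\sigma$ to an isomorphism of valued fields $\tilde\sigma\colon F^{\rm alg}\to F'^{\rm alg}$. Let $L,\Omega$ be attached to $x$, and $\Omega'$ to $\sigma x$. By **(1.2)** and **(2.4)**, $\tilde\sigma|_L$ extends to an elementary map $\sigma_0\colon\Omega\to\Omega'$. It agrees with $\sigma$ on $F_0=(F\cap L)^{\rm an}$.

If $F\subset\Omega$, then $F=F_0$ by **(1.5)**, and we are done. This settles the case $\operatorname{rk}F\le s$. By symmetry we may now assume that $F\not\subset\Omega$ and $F'\not\subset\Omega'$.

Put $E=\operatorname{acl}F$ and $E'=\operatorname{acl}F'$. If both are bounded, then $\tilde\sigma$ extends to the henselian analytic field $(F^{\rm alg})^{\rm an}$, and **(2.4)** applies. So assume, by symmetry, that $E$ contains an infinitesimal $\epsilon\ne0$. By exchange, $E=\operatorname{acl}(\Omega,\epsilon)$. This is the algebraic closure of the field $E_\epsilon$ of **(1.7)**. Hence:

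$(*)$ *The bounded elements of $E$ form a valuation ring of rank one, with residue field $\Omega$.*

So each bounded element of $F$ differs by an infinitesimal from an element of $\Omega$, and that element lies in $F_0$ by **(1.5)**. As $F\not\subset\Omega$, the field $F$ contains a non-zero infinitesimal. So does $F'$, and therefore $(*)$ holds for $E'$ and $\Omega'$ too.

*Step 2.* By Step 1 and Gaussian elimination, each finite-dimensional $F_0$-subspace of $F$ has a basis $b_1,b_2,\dots$ with every $b_{i+1}/b_i$ infinitesimal. For $\omega_i\in\Omega$, not all zero, we have $|\sum\omega_ib_i|=|\omega_jb_j|$, where $j$ is the first index with $\omega_j\ne0$. The same formula holds for $\sum\sigma_0(\omega_i)\sigma(b_i)$. Hence $\sigma$ and $\sigma_0$ combine to an isomorphism of valued fields $\sigma_1\colon F\Omega\to F'\Omega'$.

*Step 3.* In this step limits refer to $|\cdot|$. By $(*)$, the values of $F\Omega$ are cofinal in those of $E$, and likewise on the other side. So $\sigma_1$ extends to the closures of $F\Omega$ and $F'\Omega'$ in the completions of $E$ and $E'$. Let $G$ be the field of all $c\in E$ which lie in the first closure and satisfy $\sigma_1(c)\in E'$.

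A tuple $c$ in $G^\circ$ can be written $\omega+\eta$, with $\omega$ in $\Omega^\circ$ and $\eta$ infinitesimal. By $(*)$, the powers of $\eta$ tend to zero. So for any series $f$, the value $f(c)$ is the sum of the Taylor series $\sum f_\nu(\omega)\eta^\nu$. The same holds for $f(\sigma_1c)$. Thus $G$ is analytic, and $\sigma_1|_G$ commutes with all series. Finally $\bar G=\bar\Omega$ is algebraically closed, so $G$ is henselian. By **(2.4)**, $\sigma_1|_G$ is elementary. ∎

The converse direction of the main theorem rests on the following construction.

**2.7. Theorem.** *Let $\mathcal F$ be admissible and let $x$ be an independent tuple of length $s$. Suppose that the residue of some $h_P(x)$ is not in the residue field of $\langle x\rangle_{\mathcal F}$. Then there is a map from an affinoid manifold of dimension $s+1$ to $R^{s+2}$ whose image is not $\mathcal F$-semianalytic.*

*Proof.* This occupies Section 4. ∎

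**2.8. Theorem (Quantifier Elimination).** *Let $\mathcal F$ be an admissible family and let $r\ge0$. The following are equivalent.*

(i) *Every henselian function of $r$ variables is an $\mathcal F$-function.*

(ii) *Every subanalytic subset of an affinoid variety of dimension at most $r+2$ is $\mathcal F$-semianalytic. So is every subanalytic set of dimension at most $r+1$, in any $R^N$.*

(iii) *The image of every map from an affinoid manifold of dimension at most $r+1$ to $R^{r+2}$ is $\mathcal F$-semianalytic.*

(iv) *For every subanalytic $\varphi\colon R^r\to R$, some power $\varphi^q$ is an $\mathcal F$-function.*

*Proof.* (i)⇒(ii). Let $\Sigma$ be one of the sets in (ii). Let $a\in\Sigma^*$, and let $a'$ lie in the same $\mathcal F$-semianalytic sets as $a$. It suffices to show that the resulting isomorphism from $F=\langle a\rangle_{\mathcal F}$ to $\langle a'\rangle_{\mathcal F}$ is elementary.

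If $\operatorname{trdeg}_k\bar F\le r$, then $F$ is henselian by (i) and **(2.5)**, and **(2.4)** applies. Otherwise $F^\circ$ contains an independent tuple of length $r+1$. If $\dim\Sigma\le r+1$, then $\operatorname{rk}F\le r+1$. If $\Sigma$ lies in an affinoid variety $X$ of dimension at most $r+2$, then $a,a'\in X^*$, and both fields have rank at most $r+2$. In either case **(2.6)** applies.

(i)⇒(iv). For $a\in(R^*)^r$, the residue field of $\langle a\rangle_{\mathcal F}$ has transcendence degree at most $r$. So $\langle a\rangle_{\mathcal F}$ is henselian, and by **(2.4)** it contains some $\varphi(a)^q$. By compactness, finitely many sets $\{\varphi^q=\tau_i\}$ cover $R^r$, with a common $q$ and with $\mathcal F$-functions $\tau_i$. These sets are $\mathcal F$-semianalytic by (ii). Their characteristic functions assemble the $\tau_i$ into one $\mathcal F$-function.

(ii)⇒(iii) is clear.

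Now suppose that (i) fails for $h_P$. The graph of $h_P$ is **D**-semianalytic. So the compactness argument just given yields $a\in(R^*)^r$ with $h_P(a)\notin F=\langle a\rangle_{\mathcal F}$. As $h_P(a)$ is separable over $F$, no power $h_P(a)^q$ lies in $F$, and (iv) fails.

Moreover $F$ is not henselian. The tuple $x$ provided by **(2.5)** has length $s\le r$, and $\langle x\rangle_{\mathcal F}\subset F$. Hence **(2.7)** applies. Composing its map with a coordinate embedding $R^{s+2}\subset R^{r+2}$, we see that (iii) fails. ∎

**2.9. Corollary.** *Let $\mathcal F$ be admissible. The expansion of $\mathcal L^{\mathbf D}_{\rm an}$ by $\mathcal F$ eliminates quantifiers for $R$, if and only if, every henselian function is given by a term in it.* ∎

*Remark 1.* Admissibility cannot be dropped. The characteristic functions of all subanalytic sets trivially satisfy (ii), but by **(3.1)** below they do not satisfy (i) for any $r\ge1$.

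*Remark 2.* For $r=0$, condition (i) is empty. So the statement of [**GS**] holds on surfaces and for sets of dimension one. Compare the results of [**LR 1**] on the line and the plane.

## 3. THE NUMBER OF VARIABLES

To see that the conditions in **(2.8)** become strictly stronger with $r$, we must rule out that henselian functions are composites of functions of fewer variables. The obstruction is the rank of an inertia group. Ranks of abelian subgroups play a similar role for essential dimension in [**BR**].

**3.1. Proposition.** *Let $r,N\ge1$. Let $\mathcal F$ consist of the henselian functions of $r-1$ variables, all $h_P$ with $\deg_TP\le N$, the functions $a\mapsto a^{1/q}$, and any collection of characteristic functions of subanalytic sets. Then some henselian function of $r$ variables is not an $\mathcal F$-function.*

*Proof. Step 1.* Choose primes $l\ne\operatorname{char}k$ and $m>\max(N,rl)$, and distinct elements $c_1,\dots,c_r\in k^\times$. Let $Q_0\in k[T]$ be monic of degree $m$, with $0$ as a simple root and each $c_i$ as a root of multiplicity exactly $l$. For $1\le i\le r$, let $Q_i$ be the polynomial of degree less than $rl$ with $Q_i\equiv\delta_{ij}$ modulo $(T-c_j)^l$ for all $j$. Then $\sum_{i\ge1}Q_i=1$. So $Q_0+\sum X_iQ_i$, which has degree one in $X$, is irreducible. Lift it to $P\in R[X,T]$.

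Choose $x_1,\dots,x_r$ with $|x_i|<1=\|x_i\|$ and with the $|x_i|$ multiplicatively independent. Then $x$ is independent. The polynomial $Q=Q_0+\sum\bar x_iQ_i$ is irreducible over $k(\bar x)$, and the residue of $h_P(x)$ is a simple root of it. Let $\kappa\subset\bar\Omega$ be the perfect hull of the henselization of $(k(\bar x),v)$. Its residue field is $k$.

*Step 2.* We claim that $Q$ does not split over $\kappa E^{\rm sep}$, for any field $k\subset E\subset\kappa$ of transcendence degree less than $r$.

Recall the ramification theory of a henselian field with residue field $k$ and value group $\Gamma$ [**EP**, Ch. 5]. The group of a finite Galois extension with value group $\Gamma'$ maps onto $\operatorname{Hom}(\Gamma'/\Gamma,k^\times)$. The order of the kernel is a power of the characteristic exponent of $k$.

The Newton polygon of $Q(c_i+T)$ gives a root of value $v(\bar x_i)/l$. So the Galois group of $Q$ over $\kappa$ has the quotient $(\mathbb Z/l)^r$. The value group of $E$ has rational rank less than $r$. So no finite Galois group over its henselization $E^h$ has $(\mathbb Z/l)^r$ as a subquotient. Since $\operatorname{Gal}(\kappa E^{\rm sep}/\kappa)$ embeds in $\operatorname{Gal}(E^{\rm sep}/E^h)$, the claim follows.

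*Step 3.* Let $F$ be maximal among the fields $K(x)\subset F\subset\Omega$ such that $\bar F\subset\kappa$ and $Q$ is irreducible over $\bar F$. Then $h_P(x)\notin F$. By maximality and **(1.2)**, $F$ is analytic and perfect. It remains to show that $h=h_{P'}(c)$ lies in $F$, for $h_{P'}\in\mathcal F$ and $c$ in $F^\circ$.

We may assume that $h\ne0$. Then $\bar h\in\kappa$ is a simple root of $\bar P'(\bar c,T)$. If $\deg_TP'\le N$, then $[\bar F(\bar h):\bar F]$ is prime to $m$. If $c$ has length $r-1$, put $E=k(\bar c)$. Over the Galois extension $\bar FE^{\rm sep}$ of $\bar F$, the polynomial $Q$ of prime degree either splits or stays irreducible, and it does not split by Step 2.

In both cases $Q$ is irreducible over $\bar F(\bar h)$. This is the residue field of a finite extension of $F$ inside $\Omega$. So $\bar h\in\bar F$ by maximality, and $h\in F$ by (i) of **(1.2)**. ∎

**3.2. Theorem.** *Let $n\ge3$. Let $\mathcal G$ consist of*

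(i) *all subanalytic functions of at most $n-3$ variables;*

(ii) *the characteristic functions of all subanalytic subsets of $R^{n-1}$;*

(iii) *the characteristic functions of countably many further subanalytic sets;*

(iv) *finitely many further subanalytic functions.*

*Then the image of some map from an affinoid manifold to $R^n$ is not $\mathcal G$-semianalytic. On the other hand, the henselian functions of $n-2$ variables eliminate quantifiers for all subanalytic subsets of $R^n$.*

*Proof.* The last assertion is part of **(2.8)**. For the first, take $\mathcal F$ as in **(3.1)**, with $r=n-2$ and with the characteristic functions listed in (iii). This family is admissible. By **(2.8)** for $r-1$, the functions in (i) and (ii) are $\mathcal F$-functions.

By **(2.8)** applied to the family of all henselian functions, each function in (iv) is a $q$-th root of a composite involving finitely many henselian functions. So these too are $\mathcal F$-functions when $N$ is large. Hence all $\mathcal G$-semianalytic sets are $\mathcal F$-semianalytic, and we conclude by **(3.1)** and **(2.8)**. ∎

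*Remark.* Proposition **(3.1)** resembles HILBERT's thirteenth problem, but it does not bear on it. In that problem every branch of an algebraic function may be adjoined, and not only the henselian one.

## 4. RULED HYPERSURFACES

**4.1. Definition.** We now prove **(2.7)**. Let $L,\Omega,\Lambda$ be attached to $x$. Put $F=\langle x\rangle_{\mathcal F}\subset\Omega$ and $h=h_P(x)$, so that $\bar h\notin\bar F$.

We will construct a line of slope $h$, defined over $\Omega$, through a point of $\hat F^2$ which is not in $\Omega^2$. Any equation for the line built from $\mathcal F$ would also vanish on a conjugate line through that point, and this will turn out to be impossible. The idea of exploiting a function without analytic continuation comes from the counterexamples in [**LR 4**] and [**CL 2**].

The discontinuous members of $\mathcal F$ are handled by a growth condition. Let $f$ be a series, and let $U$ be some of its variables. Write $\deg_jf$ for the largest degree in $U$ of a monomial whose coefficient has norm greater than $|\pi|^j$, or $0$ if there is none. Given an increasing function $\rho\colon\mathbb N\to\mathbb N$ with $\rho(j)\ge j+2$, call $f$ *slow in $U$* if, for some $C$,
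$$\deg_jf\le\rho(j+C)^C\qquad\text{for all }j.$$
Call $f$ *slow* if this holds with $U$ the set of all its variables.

The series slow in $U$ form a $K$-algebra, stable under $f\mapsto f^{(q)}$. It is stable under replacing variables outside $U$ by integral series not involving $U$. Also, substituting integral series which are slow in $U$ into a slow series gives a series slow in $U$. All this follows by truncating modulo $\pi^j$.

By **(2.2)**, the graph of each discontinuous member of $\mathcal F$ has a quantifier free definition using **D**, henselian functions and finitely many series. Fix these definitions. Only countably many series occur in them, so by diagonalization we can choose $\rho$ such that they are all slow. Then choose integers $0=m_0<m_1<\cdots$ with
$$(m_j-m_{j-1})/\rho(Cj)^C\to\infty\qquad\text{for every }C.\tag{1}$$

**4.2. The Hypersurface.** Write $P(X,T)=P(X,0)+T\,Q(X,T)$ and put $z=P(x,0)$. Both $Q(x,0)$ and $Q(x,h)$ are units of $R^*$, and $z=-h\,Q(x,h)$. As $\bar h\ne0$, we have $|z|<1=\|z\|$. Put
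$$A_0=R[x,1/Q(x,0)]\subset F^\circ,\qquad B_0=A_0[h,1/Q(x,h)]\subset L^\circ.$$
Modulo $zB_0$ we have $h\equiv0$ and $1/Q(x,h)\equiv1/Q(x,0)$. So $B_0=A_0+zB_0$. Iterating, write $h=a_j+z^{m_j}b_j$ with $a_j\in A_0$ and $b_j\in B_0$. Define in $\Lambda$
$$g=\sum_{j\ge1}\pi^jz^{-m_j},\qquad g'=\sum_{j\ge1}\pi^ja_jz^{-m_j},\qquad\alpha=\sum_{j\ge1}\pi^jb_j.$$
Then $g,g'\in\hat F$ and $hg=g'+\alpha$. Moreover $\alpha\in\Omega^\circ$, as it is the value of an integral series at the generators of $B_0$. Thus the point $\gamma=(g,g')$ lies on the line with equation
$$\ell=T_2-hT_1+\alpha=0.$$

Let $Z\subset R^{s+1}$ be the affinoid given by $P=0$ and $|\partial P/\partial T|=|Q(X,T)|=|Q(X,0)|=1$. It is étale over $R^s$. The series defining $\alpha$ gives an analytic function $\tilde\alpha\colon Z\to R$ with $\tilde\alpha(x,h)=\alpha$. Let $\Sigma$ be the image of
$$Z\times R\to R^{s+2}\colon(X,T,T_1)\mapsto(X,\ T_1,\ TT_1-\tilde\alpha(X,T)).$$
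A point $(x,\eta)\in Z^*$ has $|\eta|=|z|<1$, so $\eta=h$. Hence the fibre of $\Sigma^*$ over $x$ is the line $\ell=0$ in $(R^*)^2$.

**4.3. Slow Germs.** A germ at $\gamma$ is *slow* if it has the form $f(w,u,\xi)$. Here $w$ is a tuple in $\Omega^\circ$, $u$ is a tuple in $V\cap L$, $\xi$ are the coordinates of a ball, and $f\in K\langle W,U,\Xi\rangle$ is slow in $U$. The sums are taken in $\Lambda$. *Slow constants* $f(w,u)\in\Lambda$ are defined likewise.

Slow germs form a ring containing $\mathcal O_\gamma$, unaffected by affine changes of coordinates over $\Omega$. By shrinking the ball and truncating, we can write each of them as $e_0+\lambda f(w,u,\xi)$. Here $\lambda\in K^\times$ is prescribed, $e_0\in L$, and $f$ is integral and slow in $U$. Therefore substituting slow germs with $\|e(\gamma)\|\le1$ into a slow series gives a slow germ: one adds $e_0$ to the tuple $u$. Applying this to $1/(1+\pi Z)$, we see that a slow germ not vanishing at $\gamma$ has a slow inverse.

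**4.4. Lemma.** *No power $g^q$ is a slow constant.*

*Proof.* Suppose that $\pi^Ng^q=f(w,u)$, with $N\geq 0$ and with $f$ integral and slow in $U$. The entries of $w$ are values of integral series at tuples in $L^\circ$, so we may take $w$ in $L^\circ$. Choose $d_1\in L^\circ$ with $\|d_1\|=1$ and $d_1u$ in $L^\circ$. Let $B$ be given by **(1.4)** and contain $w$, $z$, $d_1$ and $d_1u$. Iterating (1) of **(1.4)**, and replacing $d$ by a power, we have
$$d^i(B\cap\pi^iV)\subset\pi^iB\qquad\text{for all }i.$$

Fix $j\ge1$. Put $i=N+qj$ and $\delta=\deg_{i+1}f$. Let $f_0$ be the sum of the terms of $f$ whose coefficients have norm greater than $|\pi|^{i+1}$. The element
$$e=d_1^{\delta}\,z^{qm_{j-1}}\Big(f_0(w,u)-\pi^N\sum_{1\le t<j}\pi^{qt}z^{-qm_t}\Big)$$
lies in $B$. It is congruent to $\pi^id_1^\delta z^{-q(m_j-m_{j-1})}$ modulo $\pi^{i+1}V$. So $d^ie/\pi^i\in B$, and taking residues gives
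$$\bar d^{\,i}\,\bar d_1^{\,\delta}\,\bar z^{-q(m_j-m_{j-1})}\in\bar B.$$

The ring $\bar B$ is a finitely generated domain over $k$. In it $\bar z$ is non-zero, and it is not a unit since $v(\bar z)>0$. Choose a discrete valuation $\nu$, non-negative on $\bar B$, with $\nu(\bar z)\ge1$. Then $m_j-m_{j-1}\le i\,\nu(\bar d)+\delta\,\nu(\bar d_1)$ for all $j$. This contradicts (1) of **(4.1)**. ∎

**4.5. Lemma.** *Each non-zero slow germ is a power of $\ell$ times a germ not vanishing at $\gamma$. The ring $\mathcal O_\gamma$ is a discrete valuation ring with uniformizer $\ell$.*

*Proof.* Use the coordinates $(T_1,\ell)$, in which $\gamma=(g,0)$. A slow germ $e$ can be written $e_1(T_1)+\ell e_2$ with $e_1$ and $e_2$ slow. If $e\in\mathcal O_\gamma$, then $e_2\in\mathcal O_\gamma$. It suffices to show that $e_1(g)=0$ implies $e_1=0$.

Suppose instead that $e_1$ has a zero of finite order $m\ge1$ at $g$. Take a small radius $|\lambda|$, and then a centre $t\in\Omega$ such that $\zeta=(g-t)/\lambda$ satisfies $\|\zeta\|<|\pi|$. In the coordinate $\xi=(T_1-t)/\lambda$ we then have
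$$e_1=c\,(\xi^m+\pi e_3),$$
with $c\in\Omega^\times$ and with $e_3\in\Lambda\langle\xi\rangle$ of Gauss norm less than one.

Write $e_3=f(w,u,\xi)$ with $f$ slow in $U$. We may take $f$ integral. Indeed, $f$ is a polynomial plus $\pi$ times an integral series. At $(w,u)$, that polynomial becomes an element of $\Omega[\xi]$ whose coefficients satisfy $\|\cdot\|<1$. These lie in $\Omega^\circ$ and can be added to $w$.

Apply Weierstrass Preparation to $\Xi^m+\pi f$ in $R\langle W,U,\Xi\rangle$. The Weierstrass polynomial is found by repeatedly replacing $\Xi^m$ with $-\pi f$, and $j$ such steps determine it modulo $\pi^j$. So its coefficients satisfy $\deg_j\le j\deg_jf$, and they are slow in $U$.

At $(w,u)$ the Weierstrass polynomial becomes monic of degree $m$ with $\zeta$ as an $m$-fold root. So it equals $(\xi-\zeta)^m$. Let $q$ be the largest power of the characteristic exponent dividing $m$. Then $\binom mq\ne0$ in $K$, and so $\zeta^q$ is a slow constant. Hence so is $g^q=t^q+\lambda^q\zeta^q$, contrary to **(4.4)**. ∎

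**4.6. Proof of Theorem (2.7).** Choose points $b,b'$ near $\gamma$ with $\ell(b)=0\ne\ell(b')$. They lie in $(R^*)^2$, and $\Sigma^*$ contains $(x,b)$ but not $(x,b')$. We show that these two tuples lie in the same $\mathcal F$-semianalytic sets.

*Step 1.* The element $h$ is separable algebraic over $\hat F$. It is not in $\hat F$, since $\bar h\notin\bar F$. So some $\hat F$-automorphism $\sigma$ of the algebraic closure of $\hat F$ moves $h$. It preserves $\|\cdot\|$, and hence extends to $\Lambda$. It maps $L$ onto $L$ and fixes $\gamma$, but need not preserve $|\cdot|$ or $\Omega$. Let $\sigma$ act on germs at $\gamma$ through their coefficients, and put
$$\mathcal C=\{\,e\in\mathcal O_\gamma:\sigma e\text{ is slow}\,\}.$$
This ring contains $L[T_1,T_2]$.

We claim that $\mathcal C$ is a field. Let $0\ne e\in\mathcal C$. By **(4.5)**, both $e$ and $\sigma e$ are powers of $\ell$ times non-vanishing germs. Applying $\sigma$ to the first statement, $\sigma e$ is also a power of $\sigma\ell$ times a non-vanishing germ. The lines $\ell=0$ and $\sigma\ell=0$ have different slopes, so the exponents are zero. Thus $e(\gamma)\ne0$, and $1/e\in\mathcal C$ by **(4.3)**.

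*Step 2.* Let $G$ and $G'$ be the perfect hulls of the images of $\mathcal C$ under evaluation at $b$ and at $b'$. By **(1.6)**, $e(b')\mapsto e(b)$ defines an isomorphism of valued fields $\iota\colon G'\to G$. It sends $(x,b')$ to $(x,b)$, and $c-\iota c$ is infinitesimal for every $c\in G'$.

By **(4.3)**, both fields are closed under slow series, and $\iota$ commutes with these. The series used to prove (i) of **(1.2)** are slow, and both residue fields equal $\bar L$. So both fields are henselian. By the choice of $\rho$, it follows that $\iota$ preserves the graph of every discontinuous member of $\mathcal F$.

*Step 3.* We show that $\langle x,b'\rangle_{\mathcal F}\subset G'$. Let $\tau$ be an $\mathcal F$-function. By **(1.7)** and **(2.4)**, there are $q$ and $e\in\mathcal O_\gamma$ with
$$\tau(x,b')^q=e(b').$$
By the same two results, all points near $\gamma$ and off the line have the same type over $\Omega$. So the equation holds at all of them. By saturation it holds at all points off the line in some ball around $\gamma$.

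As $\gamma\in\hat F^2$, we can take this ball inside $(R^*)^2$, with centre $t\in F^2$ and radius $|\lambda|$. The points of $t+\lambda R^2$ have coordinates in $F^\circ$. At those which are off the line, $e$ therefore takes values in $F$, and these are fixed by $\sigma$. So the power series $\ell\cdot(e-\sigma e)$ vanishes on $t+\lambda R^2$, and hence is zero. Thus $\sigma e=e$, so that $e\in\mathcal C$ and $\tau(x,b')\in G'$.

*Step 4.* It remains to show that $\iota\varphi(c)=\varphi(\iota c)$, for $c$ a tuple in $\langle x,b'\rangle_{\mathcal F}^\circ$ and $\varphi$ either an integral series or a member of $\mathcal F$. For discontinuous $\varphi$ this follows from Steps 2 and 3.

Let $\varphi$ be continuous. By **(1.7)** and **(2.4)**, the field $E=E_b^{\rm alg}$ is a bounded elementary substructure containing $G$. So for each $\lambda\in K^\times$ there is a radius in $|E^\times|$ witnessing the continuity of $\varphi$ at $\iota c$ to within $|\lambda|$. The infinitesimal $c-\iota c$ is smaller than each such radius. Hence $\varphi(c)-\varphi(\iota c)$ is infinitesimal. Therefore $\iota\varphi(c)-\varphi(\iota c)$ is an infinitesimal of $E$, and so it is zero.

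Thus $\iota$ sends $\tau(x,b')$ to $\tau(x,b)$ for every $\mathcal F$-function $\tau$, and $\Sigma$ is not $\mathcal F$-semianalytic. ∎

## APPENDIX

**An Explicit Surface.** Let $h(X)=\sum_{i\ge1}c_iX^i$ be the solution of $h=X+h^2$, so that the $c_i$ are the Catalan numbers. Put
$$\alpha(X)=\sum_{j\ge1}\pi^j\sum_{i\ge2^j}c_iX^{i-2^j}.$$

**Fact.** *In any characteristic, the ruled surface $\{(a,\,t,\,h(a)t-\alpha(a)): a\in\wp,\ t\in R\}\subset R^3$ is subanalytic but not **D**-semianalytic.*

Indeed, apply Section 4 with $\mathcal F$ empty, $P=X-T+T^2$ and $|x|<1=\|x\|$. Then $F=K(x)^{\rm an}$ has residue field $k(\bar x)$, over which $\bar h$ has degree two. We may take $\rho(j)=j+2$ and $m_j=2^j$ for $j\ge1$. Here $z=x$ and $A_0=R[x]$, so $a_j$ can be taken to be the truncation of $h$ below degree $2^j$. The displayed surface is then the part of $\Sigma$ lying over $\wp$, and **(4.6)** applies to it. By the case $r=0$ of **(2.8)**, neither its dimension nor that of the ambient space can be lowered.
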